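\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\HH{\mathcal{H}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Volumes of Rational Elliptic Surfaces\\ and the Hodge Theory of Tetrahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
We attach a volume to any two semistable fibers of a rational elliptic surface. It satisfies a Schl\"afli formula, in which the two period maps take the place of edge lengths and dihedral angles. Conic bundles on the surface give Cho--Kim formulas for it. For the surface that Rudenko associated with a hyperbolic tetrahedron, it recovers the hyperbolic volume. We also prove the isomorphism, announced by Rudenko, between the mixed Hodge structure of a tetrahedron and a relative cohomology group of its surface.
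\end{abstract}

\section{Introduction}

\subsection{The volume of a tetrahedron as a surface integral}\label{S11}

Three facts govern the volume of a non-Euclidean tetrahedron. Schl\"afli's formula gives its differential, the formula of Cho and Kim \cite{CK} expresses it through dilogarithms, and the Regge symmetries preserve it. Rudenko \cite{Rud} showed that the edge lengths and the dihedral angles are periods of a rational elliptic surface at two of its singular fibers. This raises the following question.

\begin{center}
\begin{minipage}{31em}
What is the volume in terms of the surface, and how much of trigonometry survives when the two fibers do not come from a tetrahedron?
\end{minipage}
\end{center}

We begin with an elementary form of the answer. Let $T$ be a compact hyperbolic tetrahedron. Let $\Pi_1,\dots,\Pi_4$ be the perimeters of its faces, and $\Pi_5,\Pi_6,\Pi_7$ the lengths of its three closed paths of four edges. Put
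\begin{equation}\label{ND}
N(t)=\prod_{k=1}^4\bigl(t-e^{\Pi_k}\bigr),\qquad
D(t)=(t-1)\prod_{k=5}^7\bigl(t-e^{\Pi_k}\bigr).
\end{equation}
These quartics have the same leading and constant coefficients, so $N-D=tK(t)$ with $K$ quadratic. Let $\Delta$ be the discriminant of $K$. Throughout, \emph{generic} has the meaning of \cite[\S 1.2]{Rud}; it is an open dense condition.

\begin{theorem}\label{ThmIntegral}
For a generic compact hyperbolic tetrahedron,
\[
\Vol(T)=\frac{\sqrt{|\Delta|}}{4\pi^2}
\left|\int_{\C^2}\frac{d\mu(s)\,d\mu(t)}
{\bar s\,\bigl|s^2t^2+2s\bigl(N(t)+D(t)\bigr)+K(t)^2\bigr|}\right|,
\]
where $\mu$ is Lebesgue measure on $\C$.
\end{theorem}

The integral has an intrinsic meaning. Rudenko's surface $X_T$ has two fibers $F_1,F_2$ of type $I_2$. The periods at $F_1$ are the lengths, and those at $F_2$ are the angles. Up to sign there is a unique rational $2$-form $\omega_k$ whose only pole is a simple one along $F_k$ and whose double residues at the nodes are $\pm1$. Theorem \ref{ThmIntegral} is the following statement written in coordinates.

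\begin{theorem}\label{ThmPairing}
For a generic compact hyperbolic tetrahedron,
\[
\int_{X_T}\omega_1\wedge\overline{\omega_2}=\pm\,32\pi^2 i\,\Vol(T).
\]
\end{theorem}

The left side does not involve a marking of $X_T$, so it is visibly Regge invariant up to sign. Integration along a conic bundle turns it into a dilogarithmic formula.

\subsection{The mixed Hodge structure of a tetrahedron}

A projective tetrahedron $T$ consists of a smooth quadric $Q\subset\P^3$ and four planes $H_1,\dots,H_4$. Goncharov \cite{Gon99} attached to it the mixed Hodge structure
\[
H(T)=H^3\Bigl(\P^3\smallsetminus Q,\ \bigcup_k H_k\smallsetminus Q;\ \Q\Bigr).
\]
If $T$ comes from a spherical or hyperbolic tetrahedron, the volume is a period of $H(T)$.

\begin{theorem}\label{ThmHodge}
For a generic marked projective tetrahedron there is an isomorphism of rational mixed Hodge structures
\[
H(T)\cong H^2(X_T\smallsetminus F_2,\ F_1;\ \Q).
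\]
It is an isomorphism of variations over the moduli space of such tetrahedra.
\end{theorem}

Such an isomorphism is announced without proof in \cite[\S 1.3]{Rud}. There the two fibers appear in the opposite order. With lengths on $F_1$ and angles on $F_2$, that order gives the dual structure $H(T)^\vee(-2)$.

\subsection{Trigonometry of a pair of fibers}\label{S13}

Let $X$ be any rational elliptic surface, with fiber class $f$. Let $F_1\ne F_2$ be semistable fibers, that is, fibers of types $I_{n_1},I_{n_2}$ with $n_k\ge0$. Smooth fibers are allowed. Choose nonzero $\omega_k\in H^0(X,K_X+F_k)$, and let $\eta_k$ be the residue of $\omega_k$ along $F_k$. If $F_k$ is singular, we require that $\eta_k$ have residues $\pm1$ at the nodes. We call these data a \emph{pair}. Its \emph{volume} is the absolutely convergent integral
\[
V=\frac1{4\pi^2}\int_X\omega_1\wedge\overline{\omega_2}.
\]

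Let $\Lambda$ be the lattice of classes in $\Pic(X)$ orthogonal to all components of $F_1$ and $F_2$, taken modulo $f$. It has type $E_8$ if both fibers are irreducible, and type $D_6$ for a tetrahedron. Let $\Gamma_k\subset\C$ be the group of periods of $\eta_k$ on the smooth part of $F_k$. Restriction to $F_k$, followed by integration of $\eta_k$, gives the period map
\[
p_k\colon\Lambda\longrightarrow\Pic^0(F_k)\cong\C/\Gamma_k.
\]

A \emph{family of pairs} is a holomorphic family over a polydisc in which the types of the $F_k$ and the groups $\Gamma_k$ are constant. In such a family choose holomorphic functions $P_k$ with values in $\Lambda\otimes\C$ such that $\langle P_k,e\rangle$ lifts $p_k(e)$ for all $e\in\Lambda$. Here $\langle\,,\rangle$ is the intersection form, extended bilinearly.

\begin{theorem}[Schl\"afli formula]\label{ThmSchlafli}
In every family of pairs,
\begin{equation}\label{Sch1}
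\langle dP_1\wedge dP_2\rangle=0,\qquad
\partial\bar\partial V=\langle dP_1\wedge d\overline{P_2}\rangle .
\end{equation}
If both fibers are singular, then $\re V=2\langle\re P_1,\re P_2\rangle$ and
\begin{equation}\label{Sch2}
d\im V=2\langle\re P_2,\,d\im P_1\rangle-2\langle\re P_1,\,d\im P_2\rangle .
\end{equation}
\end{theorem}

To compute $V$ we use a conic bundle. Let $f_1,q,f_2$ be binary quartics in a coordinate $t$. Assume that $q^2-f_1f_2$ has eight distinct roots, and that $f_1,f_2$ are nonzero with no root of multiplicity greater than two. The double cover
\begin{equation}\label{Cover}
X\colon\quad y^2=s^2f_1(t)+2s\,q(t)+f_2(t)
\end{equation}
of $\P^1\times\P^1$ is a rational elliptic surface with fibers $F_1=\{s=\infty\}$ and $F_2=\{s=0\}$. Put
\begin{equation}\label{Forms}
\theta_1=-\frac{ds\wedge dt}{y},\qquad \theta_2=\frac{ds\wedge dt}{sy}.
\end{equation}
Each $\omega_k$ is a constant multiple of $\theta_k$.

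\begin{theorem}[Cho--Kim formula]\label{ThmChoKim}
We have
\begin{equation}\label{CK}
\frac1{4\pi^2}\int_X\theta_1\wedge\overline{\theta_2}
=\frac1{2\pi i}\int_{\C}
\log\left|\frac{q-\sqrt{f_1}\sqrt{f_2}}{q+\sqrt{f_1}\sqrt{f_2}}\right|^2
\frac{dt\wedge d\bar t}{\sqrt{f_1}\,\overline{\sqrt{f_2}}}.
\end{equation}
The integrand does not depend on the choice of the square roots. The integral depends only on the classical invariants $I(s),J(s)$ of the quartic $s^2f_1+2sq+f_2$.
\end{theorem}

The last assertion is the general form of Regge symmetry. A surface with irreducible fibers has $135$ conic bundles up to translations, permuted transitively by $W(E_8)$; see Proposition \ref{Prop135}. Each gives an expression \eqref{CK} for the same volume.

The methods have several sources. Period maps of anticanonical pairs are due to Looijenga \cite{Loo}. The cohomological meaning of integrals such as $V$ is explained by Brown and Dupont \cite{BD}. For singular fibers the right side of \eqref{CK} is closely related to Goncharov's Chow dilogarithm \cite{Gon05} and to the regulator values of Doran and Kerr \cite{DK}. For tetrahedra it reproduces a known formula \cite{CK,MY,MU}. An $E_7$ symmetry of a similar kind occurs for elliptic hypergeometric integrals \cite{Spi}.

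All of our results concern dimension three. They do not decide whether volume and Dehn invariant determine scissors congruence in non-Euclidean space, and they do not treat simplices of higher dimension.

\subsection{Notation and conventions}

Varieties are complex, and cohomology has rational coefficients unless stated otherwise. Rational elliptic surfaces are relatively minimal and have a section. Roots have square $-2$. The residue of $d\log z\wedge\eta$ along $z=0$ is $\eta$. The Bloch--Wigner dilogarithm is
\[
\mathcal D(z)=\im\operatorname{Li}_2(z)+\arg(1-z)\log|z|.
\]
It is continuous on $\P^1$, real analytic away from $0,1,\infty$, and satisfies $\mathcal D(\bar z)=-\mathcal D(z)$.

\section{Hodge theory of a pair of fibers}

\subsection{Two dual cohomology groups}

For a pair put
\[
\HH_1=H^2(X\smallsetminus F_1,F_2),\qquad \HH_2=H^2(X\smallsetminus F_2,F_1).
\]
The fibers are disjoint normal crossing curves. Poincar\'e duality identifies $\HH_2$ with the homology group $H_2(X\smallsetminus F_1,F_2)$, and gives a perfect pairing of mixed Hodge structures
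\[
\langle\,,\rangle\colon \HH_1\otimes\HH_2\longrightarrow\Q(-2).
\]
The logarithmic form $\omega_k$ restricts to zero on the other fiber. It therefore defines a class $[\omega_k]$ in the step $F^2$ of the Hodge filtration of $\HH_k$. See \cite{BD,PS} for these facts.

\begin{lemma}\label{LemFilt}
There is a filtration $A_1\subset B_1\subset\HH_1$ with
\[
A_1=H^1(F_2),\qquad B_1/A_1=\Lambda_\Q(-1),\qquad \HH_1/B_1=H_1(F_1)(-2),
\]
and a symmetric one on $\HH_2$. We have $A_1^\perp=B_2$ and $B_1^\perp=A_2$. The induced pairing on the middle quotients is the intersection form.
\end{lemma}

\begin{proof}
Let $S_k\subset H^2(X)$ be the span of the $m_k$ components of $F_k$. These components are linearly independent, and $H^1(X)=H^3(X)=0$. Hence $H^1(X\smallsetminus F_1)=0$, and there are exact sequences
\begin{gather*}
0\to H^2(X)/S_1\to H^2(X\smallsetminus F_1)\to H_1(F_1)(-2)\to0,\\
0\to H^1(F_2)\to\HH_1\to H^2(X\smallsetminus F_1)\to H^2(F_2).
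\end{gather*}
The map $H^2(X)/S_1\to H^2(F_2)$ is surjective. This gives the filtration, with middle quotient $S_2^\perp/S_1$.

By Zariski's lemma, $S_1\cap S_1^\perp=S_1\cap S_2=\Q f$. So $\Lambda_\Q\to S_2^\perp/S_1$ is injective, and both spaces have dimension $10-m_1-m_2$.

Under Poincar\'e duality $B_2$ is the image of $H_2(X\smallsetminus F_1)$, and $A_2$ is spanned by the tubes over $1$-cycles in the smooth part of $F_1$. These are the annihilators of $A_1$ and $B_1$. A class of $\Lambda$ is represented by a cycle that avoids both fibers. On two such cycles the pairing is their intersection number.
\end{proof}

\begin{lemma}\label{LemPair}
We have $\bigl\langle[\omega_1],\overline{[\omega_2]}\bigr\rangle=\int_X\omega_1\wedge\overline{\omega_2}$.
\end{lemma}

\begin{proof}
This is an instance of the formula of \cite{BD}. For disjoint curves the argument is short. The relative class $[\omega_1]$ has a representative $\omega_1-d\beta_1$ that vanishes near $F_2$. Here $\beta_1$ is a smooth $1$-form supported near $F_2$ whose restriction to $F_2$ is zero. Choose $\beta_2$ in the same way, with support disjoint from that of $\beta_1$. The pairing equals
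\[
\int_X(\omega_1-d\beta_1)\wedge\overline{(\omega_2-d\beta_2)}.
\]
By the residue formula, $\int_Xd\beta_1\wedge\overline{\omega_2}$ is a multiple of $\int_{F_2}\beta_1\wedge\overline{\eta_2}=0$. The other mixed term vanishes for the same reason, and $d\beta_1\wedge d\overline{\beta_2}=0$.
\end{proof}

\subsection{Period maps}

Consider a family of pairs. Choose a flat rational splitting $\HH_1=A_1\oplus L_1\oplus C_1$ with $B_1=A_1\oplus L_1$. Let $\HH_2=A_2\oplus L_2\oplus C_2$ be the dual splitting. Thus $A_1$ pairs with $C_2$, $L_1$ with $L_2$, and $C_1$ with $A_2$. Identify $L_k$ with $\Lambda_\Q$ and write
\begin{equation}\label{Split}
\frac{[\omega_k]}{2\pi i}=r_k+u_k+c_k .
\end{equation}
The three components are holomorphic functions on the base.

\begin{lemma}\label{LemPeriods}
The component $c_k$ is constant, and it is purely imaginary if $F_k$ is singular. There is a sign $\epsilon$, independent of $k$, such that $u_k-\epsilon P_k$ is a constant element of $\Lambda\otimes\Q\Gamma_k$.
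\end{lemma}

\begin{proof}
Take $k=1$. The component $c_1$ is determined by the integrals of $\omega_1/2\pi i$ over tubes. These are periods of $\eta_1$. They are constant, and they are purely imaginary if $F_1$ is singular.

Represent $e\in\Lambda$ by a divisor $Z$ meeting $F_1$ transversally at smooth points. It has degree zero on each component of $F_1$. So $Z\cap F_1=\partial\gamma$ for a $1$-chain $\gamma$ in the smooth part of $F_1$, and $p_1(e)=\int_\gamma\eta_1$. Remove small discs around $Z\cap F_1$ from $Z$, and attach the tube over $\gamma$. The result is a cycle in $X\smallsetminus F_1$ of class $e$.

Since $\omega_1$ vanishes on $Z$, the integral of $\omega_1/2\pi i$ over this cycle is $\epsilon\int_\gamma\eta_1$. The sign depends only on orientation conventions. In $\HH_2$ the cycle differs from $e\in L_2$ by a rational combination of tubes. Thus $\langle u_1-\epsilon P_1,e\rangle$ takes values in the countable set $\Q\Gamma_1$, and so it is constant.
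\end{proof}

\subsection{Proof of Theorem \ref{ThmSchlafli}}

The pairing takes values in $\Q(-2)$, so it vanishes on $F^1\otimes F^2$. By Griffiths transversality $d[\omega_1]$ lies in $F^1$. Hence
\[
\langle[\omega_1],[\omega_2]\rangle=0,\qquad \langle d[\omega_1],[\omega_2]\rangle=0.
\]
Put $R_1=\langle r_1,c_2\rangle$ and $R_2=\langle c_1,r_2\rangle$. Since the $c_k$ are constant, these equations read
\begin{equation}\label{Bilinear}
R_1+\langle u_1,u_2\rangle+R_2=0,\qquad dR_1=-\langle du_1,u_2\rangle .
\end{equation}
Differentiating the second one gives $\langle du_1\wedge du_2\rangle=0$.

By Lemma \ref{LemPair},
\[
V=\langle r_1,\bar c_2\rangle+\langle u_1,\bar u_2\rangle+\langle c_1,\bar r_2\rangle .
\]
The first term is holomorphic and the last is antiholomorphic. So $\partial\bar\partial V=\langle du_1\wedge d\bar u_2\rangle$. Together with Lemma \ref{LemPeriods} this proves \eqref{Sch1}.

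Now let both fibers be singular, so that $\bar c_k=-c_k$. Using \eqref{Bilinear} we get
\[
V=-R_1+\langle u_1,\bar u_2\rangle-\overline{R_2}
=-2i\im R_1+2\langle\re u_1,\bar u_2\rangle .
\]
Therefore $\re V=2\langle\re u_1,\re u_2\rangle$, and
\begin{align*}
d\im V&=2\im\langle du_1,u_2\rangle-2\,d\langle\re u_1,\im u_2\rangle\\
&=2\langle\re u_2,d\im u_1\rangle-2\langle\re u_1,d\im u_2\rangle .
\end{align*}
Here $\Gamma_k=2\pi i\Z$, so $\re u_k=\epsilon\re P_k$ and $du_k=\epsilon\,dP_k$. The theorem follows.\qed

\section{Conic bundles and the Cho--Kim formula}

\subsection{Proof of Theorem \ref{ThmChoKim}}

First we check the assertions about \eqref{Cover}. A singular point of the branch curve would give a multiple root of $q^2-f_1f_2$, so $X$ is smooth. The projection to the $t$-line is a conic bundle, so $X$ is rational. The branch curve has degree $2$ in $s$ and $4$ in $t$. By the Hurwitz formula the curves $s=\mathrm{const}$ are anticanonical. The components of the singular conics are sections of this elliptic fibration. The fiber $F_k$ is the curve $y^2=f_k$, so its type is $I_0$, $I_1$ or $I_2$.

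We need the following identity. Let $g,h$ be rational functions on $\P^1$ with disjoint divisors, and let $\operatorname{div}g=x-x'$. Then
\begin{equation}\label{Line}
\int_{\P^1}d\log g\wedge\overline{d\log h}=2\pi i\log\left|\frac{h(x)}{h(x')}\right|^2 .
\end{equation}
Indeed, the integrand is $-d\bigl(\log|h|^2\,d\log g\bigr)$, and Stokes' theorem applies.

Fix a general $t$ and choose the square roots. The function $w=(y-\sqrt{f_2})/s$ is a coordinate on the conic over $t$, and
\[
s\,(w^2-f_1)=2\bigl(q-w\sqrt{f_2}\bigr).
\]
The conic meets $F_1$ at $w=\pm\sqrt{f_1}$, where $\theta_1$ has residues $\pm dt/\sqrt{f_1}$. It meets $F_2$ at $w=q/\sqrt{f_2}$ and $w=\infty$, where $\theta_2$ has residues $\pm dt/\sqrt{f_2}$. Hence
\[
\theta_1=d\log\frac{w-\sqrt{f_1}}{w+\sqrt{f_1}}\wedge\frac{dt}{\sqrt{f_1}},\qquad
\theta_2=d\log\Bigl(w-\frac q{\sqrt{f_2}}\Bigr)\wedge\frac{dt}{\sqrt{f_2}}.
\]
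The ratio $h(x)/h(x')$ in \eqref{Line} is now the cross-ratio of these four points:
\begin{equation}\label{Phi}
\varphi=\frac{q-\sqrt{f_1}\sqrt{f_2}}{q+\sqrt{f_1}\sqrt{f_2}}.
\end{equation}
Integration of $\theta_1\wedge\overline{\theta_2}$ along the conic therefore gives
\[
-2\pi i\log|\varphi|^2\,\frac{dt\wedge d\bar t}{\sqrt{f_1}\,\overline{\sqrt{f_2}}},
\]
and \eqref{CK} follows from Fubini's theorem.

Since $X$ is a double cover, we also have
\begin{equation}\label{Other}
\frac1{4\pi^2}\int_X\theta_1\wedge\overline{\theta_2}
=-\frac2{\pi^2}\int_\C\frac{d\mu(s)}{\bar s}\int_\C\frac{d\mu(t)}{|s^2f_1+2sq+f_2|}.
\end{equation}
The inner integral is an $\mathrm{SL}_2(\C)$-invariant of the quartic. A quartic with distinct roots is determined up to $\mathrm{SL}_2(\C)$ by $I$ and $J$. This proves the last assertion.\qed

\subsection{The Weyl group}

\begin{proposition}\label{Prop135}
Suppose that all fibers of the rational elliptic surface $X$ are irreducible. Its conic bundles, modulo translations by sections, correspond to the $135$ nonzero isotropic vectors of $E_8/2E_8$. The group $W(E_8)$ permutes these vectors transitively.
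\end{proposition}

\begin{proof}
Fix a section $s_0$ and write $\Pic(X)=\langle s_0,f\rangle\oplus E_8$. The sections are the classes $s_v=s_0-\frac12v^2f+v$ with $v\in E_8$. The class of a conic bundle satisfies $B\cdot f=2$ and $B^2=0$. So
\[
B=2s_0+\bigl(1-\tfrac14v^2\bigr)f+v,\qquad v^2\equiv0\pmod4 .
\]
Translation by $s_u$ replaces $v$ by $v+2u$. The class with $v=0$ is not nef. Every other isotropic class modulo $2E_8$ contains a vector with $v^2=-4$. For such a vector $B=s_0+s_v$ and $s_0\cdot s_v=1$, so $|B|$ is a conic bundle. The count and the transitivity are standard properties of $E_8$.
\end{proof}

Each of these conic bundles, together with the elliptic fibration, gives a finite map of degree two from $X$ to $\P^1\times\P^1$. It thus presents $X$ in the form \eqref{Cover}.

\subsection{Dilogarithms}

When both fibers have type $I_2$, the square roots in \eqref{CK} are rational functions. The integral is then given by the following lemma.

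\begin{lemma}\label{LemDilog}
Let $\varphi=\prod_a(1-t/a)^{n_a}$ with $a\in\C^\times$. Let $g=(t-t_+)/(t-t_-)$ with distinct $t_\pm\in\C^\times$. Put
\[
\mathcal L(z)=2i\,\mathcal D(z)-2\log|z|\log|1-z|,\qquad G(t)=\sum_a n_a\mathcal L(t/a).
\]
Then
\[
\frac1{2\pi i}\int_\C\log|\varphi|^2\,d\log t\wedge\overline{d\log g}=G(t_-)-G(t_+).
\]
\end{lemma}

\begin{proof}
The function $\mathcal L$ is continuous on $\C$ and is $O(\log^2|z|)$ at infinity. Locally it equals $\operatorname{Li}_2(z)-\operatorname{Li}_2(\bar z)-\log|z|^2\log(1-\bar z)$. Hence $\partial\mathcal L=-\log|1-z|^2\,d\log z$, and the integrand is $-d\bigl(G\,\overline{d\log g}\bigr)$. In Stokes' theorem only the circles around $t_\pm$ contribute.
\end{proof}

\section{Tetrahedra}

\subsection{An equation for the surface of a tetrahedron}

We recall what we need from \cite{Rud}. A generic marked projective tetrahedron $T$ has a length function $\mathrm L_T$ and an angle function $\mathrm A_T$. Write $\mathrm L_j,\mathrm A_j\in\C^\times$ for their values on the six edges. For a hyperbolic tetrahedron, suitably marked, $\mathrm L_j=e^{2l_j}$ and $\mathrm A_j=e^{2i(\pi-\alpha_j)}$, where $l_j$ is the length and $\alpha_j$ the dihedral angle.

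\begin{enumerate}
\item[(a)] The moduli space $M$ of generic marked tetrahedra is an unramified double cover of an open subset of a six-dimensional torus, by the map $T\mapsto\mathrm L_T$. The deck transformation $\sigma$ exchanges the rulings of $Q$. It fixes each $\mathrm L_j$ and inverts each $\mathrm A_j$ \cite[\S 2]{Rud}.

\item[(b)] The Cho--Kim function of $T$ is a ratio $N/D$ of monic quartics that depend only on $\mathrm L_T$, and $ND$ has eight distinct roots. For a hyperbolic tetrahedron they are given by \eqref{ND}. The discriminant of $K=(N-D)/t$ is nonzero and equals
\[
\Delta=16\,\mathrm L_1\cdots\mathrm L_6\,\det\mathcal G,
\]
where $\mathcal G$ is the Gram matrix of the vertices, normalized to have unit diagonal \cite[\S\S 1.2, 3.5]{Rud}.

\item[(c)] The only reducible fibers of $X_T$ are $F_1$ and $F_2$. There are pairwise orthogonal roots $e_1,\dots,e_6\in\Lambda$ and signs of $\omega_1,\omega_2$ such that
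\begin{equation}\label{Periods}
\exp p_1(e_j)=\mathrm L_j,\qquad \exp p_2(e_j)=\mathrm A_j .
\end{equation}
The surface has a conic bundle for which the four components of $F_1$ and $F_2$ are sections. In a coordinate $t$ that places the nodes of $F_1$ over $0$ and $\infty$, the cross-ratio of these four sections is $N/D$ \cite[\S\S 1.3, 3.3, 4.1]{Rud}.
\end{enumerate}

\begin{lemma}\label{LemModel}
The surface $X_T$ is the double cover
\begin{equation}\label{Model}
y^2=s^2t^2+2s(N+D)+K^2 .
\end{equation}
Up to signs, $\omega_1=\theta_1$ and $\omega_2=\sqrt\Delta\,\theta_2$.
\end{lemma}

\begin{proof}
The elliptic fibration and the conic bundle define a map $X_T\to\P^1\times\P^1$ of degree two. No curve lies in a fiber of both, so the map is finite. By the Hurwitz formula on the two families of fibers, $X_T$ has an equation \eqref{Cover}.

Both special fibers split into two sections. So we may take $f_1=t^2$ and $f_2=K_0^2$ for a binary quadratic $K_0$. By (c) and \eqref{Phi}, for a suitable sign of $K_0$ we have
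\[
\frac{q+tK_0}{q-tK_0}=\frac ND .
\]
Since $N$ and $D$ are coprime quartics, $q=\lambda(N+D)$ and $K_0=\lambda K$ for a nonzero constant $\lambda$. Rescaling $s$ and $y$ by $\lambda$ gives \eqref{Model}. The residues of $\theta_1$ and $\theta_2$ are $\pm dt/t$ and $\pm dt/K$, which gives the normalization.
\end{proof}

Equation \eqref{Model} defines a family of surfaces over $M$. We put $\omega_1=\theta_1$.

\begin{lemma}\label{LemFamily}
The space $M$ is connected. Over $M$ there are unique flat classes $e_j$ and a unique holomorphic choice of $\omega_2$ for which \eqref{Periods} holds. The $e_j$ are orthogonal roots. The involution $\sigma$ fixes them and negates $\omega_2$.
\end{lemma}

\begin{proof}
A ruling of $Q$ is the same as a square root of $\det\mathcal G$. As a polynomial in one off-diagonal entry, this determinant is quadratic. Its discriminant is four times a product of two principal $3\times3$ minors, so it has simple zeros for general values of the other entries. A loop around such a zero exchanges the rulings. Hence $M$ is connected.

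Take a polydisc in $M$. There are countably many choices of six orthogonal flat roots and a sign of $\omega_2$. By (c), at each point one of these choices satisfies \eqref{Periods}. If (c) uses the opposite sign of $\omega_1$, negate both the $e_j$ and $\omega_2$. The condition \eqref{Periods} is analytic, so by Baire's theorem one choice satisfies it identically.

The functions $\log\mathrm L_j$ are local coordinates. So a flat class $e\in\Lambda$ is determined by the function $p_1(e)$. The functions $\mathrm A_j$ are not constant, so the sign of $\omega_2$ is determined as well. The local choices therefore glue. The action of $\sigma$ follows from uniqueness and (a).
\end{proof}

\subsection{Proofs of Theorems \ref{ThmIntegral} and \ref{ThmPairing}}

Let $T$ be a compact hyperbolic tetrahedron, not necessarily generic. Its Gram matrix has signature $(1,3)$, so $\Delta<0$. Let $t_0$ be the root of $K$ in the upper half-plane, and put
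\[
W(T)=\frac12\sum_a\ord_a(N/D)\,\mathcal D(t_0/a).
\]
The numbers $a$ are real and positive. So $W$ is real analytic on the connected space of all labelled compact hyperbolic tetrahedra.

Suppose that $T$ is generic. In \eqref{CK} take $\sqrt{f_1}=t$ and $\sqrt{f_2}=K$. Then $\varphi=D/N$, and
\[
\sqrt\Delta\,\frac{dt}K=\pm\, d\log\frac{t-t_0}{t-\bar t_0}.
\]
Since $\mathcal L(\bar z)=\overline{\mathcal L(z)}$, Lemma \ref{LemDilog} gives $V=\pm8i\,W(T)$.

On a small open set of generic hyperbolic tetrahedra, \eqref{Periods} and $e_j^2=-2$ give
\[
\re P_1=-\sum_j l_je_j,\qquad \re P_2=0,\qquad d\im P_2=\sum_j d\alpha_j\,e_j .
\]
By \eqref{Sch2} and the classical Schl\"afli formula $d\Vol=-\frac12\sum_j l_j\,d\alpha_j$,
\[
d\im V=-4\sum_j l_j\,d\alpha_j=8\,d\Vol .
\]
Thus $W=\pm\Vol+c$ on this open set, for a constant $c$. By analyticity the same holds everywhere.

To find $c$, move one vertex into the interior of the opposite face. Then $\Vol$ and $\Delta$ tend to zero. The limit of $K$ is a nonzero real form, because $D(1)=0\neq N(1)$ in the limit. So $t_0$ tends to $\P^1(\mathbb R)$, and $W$ tends to zero. Hence $c=0$ and $V=\pm8i\Vol(T)$. This is Theorem \ref{ThmPairing}.

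Theorem \ref{ThmIntegral} follows from this equality, Lemma \ref{LemModel} and \eqref{Other}.\qed

\subsection{Proof of Theorem \ref{ThmHodge}}

Consider a variation of mixed Hodge structures on $M$ whose graded pieces are trivialized as $\Q(0)$, $\Q(-1)^6$ and $\Q(-2)$. Locally choose flat rational lifts $\gamma_0,\gamma_{1j},\gamma_2$ of the generators. Let $v_0,v_{1j},v_2$ be the corresponding basis of the spaces $F^p\cap W_{2p}$. It has the form
\[
v_0=\gamma_0,\qquad v_{1j}=2\pi i\,\gamma_{1j}+y_j\gamma_0,\qquad
v_2=(2\pi i)^2\gamma_2+2\pi i\sum_jx_j\gamma_{1j}+z\gamma_0 .
\]
Modulo $2\pi i\Q$, the $y_j$ are the extension classes of $W_2$, and the $x_j$ are those of the quotient by $W_0$. Griffiths transversality says that $dv_2$ lies in the span of $v_2$ and the $v_{1j}$. This means that
\begin{equation}\label{Trans}
dz=\sum_j y_j\,dx_j .
\end{equation}

We first show that, after rescaling the generators by rational constants, both variations in the theorem have
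\begin{equation}\label{xy}
x_j\equiv\log\mathrm A_j,\qquad y_j\equiv\log\mathrm L_j\pmod{2\pi i\Q}.
\end{equation}

For $\HH_2$ the weight filtration is the filtration of Lemma \ref{LemFilt}. The graded pieces are trivialized by $\omega_1$ (through duality), by the $e_j$, and by $\omega_2$. The vector $v_2$ is a multiple of $[\omega_2]$. So by Lemma \ref{LemPeriods}, $x_j$ is a multiple of $p_2(e_j)$. The subspace $W_2\HH_2$ is dual to $\HH_1/W_0$, so $y_j$ is a multiple of $p_1(e_j)$. The rational factors are nonzero and independent of $j$, because the $e_j$ are orthogonal and have equal squares. This gives \eqref{xy} for $\HH_2$.

For $H(T)$ we use Goncharov's description of the graded pieces and of the coproduct as the Dehn invariant \cite[\S 4]{Gon99}. The pieces are trivialized by the order of the faces, the orientations of the edges, and the ruling of $Q$. The classes $y_j$ and $x_j$ are constant nonzero rational multiples of $\log\mathrm L_j$ and $\log\mathrm A_j$. Rescale the middle generators so that $y_j\equiv\log\mathrm L_j$ and $x_j\equiv\kappa_j\log\mathrm A_j$.

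Put $J_{jk}=\partial\log\mathrm A_j/\partial\log\mathrm L_k$. Differentiating \eqref{Trans} gives $\kappa_jJ_{jk}=\kappa_kJ_{kj}$, and $J$ is symmetric by \eqref{Sch1}. No entry of $J$ vanishes identically. Indeed, changing a single edge length can flatten a general hyperbolic tetrahedron, and then every dihedral angle tends to $0$ or $\pi$. So the $\kappa_j$ are equal, and rescaling the top generator gives \eqref{xy}.

We now compare the two variations. By \eqref{xy} we may choose local flat bases in which they have the same functions $x_j$ and $y_j$. By \eqref{Trans} the difference of their functions $z$ is then constant. Its class
\[
c\in\C/(2\pi i)^2\Q
\]
does not depend on these choices. Since $M$ is connected, $c$ is a global constant.

The involution $\sigma$ leaves both mixed Hodge structures unchanged. In each of them it negates the top generator and fixes the others; for $\HH_2$ this is Lemma \ref{LemFamily}. Hence $c=-c$. As $\C/(2\pi i)^2\Q$ is a $\Q$-vector space, $c=0$.

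After adding a rational multiple of $\gamma_0$ to $\gamma_2$, the two period matrices coincide. This gives local isomorphisms of variations that respect the trivializations. A morphism of mixed Hodge structures is determined by the map it induces on the graded pieces, so these isomorphisms glue over $M$.\qed

\end{document}
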